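\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalheight=22cm,totalwidth=16cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\cO{\mathcal O}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cJ{\mathcal J}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cD{\mathcal D}\def\cV{\mathcal V}\def\cQ{\mathcal Q}
\def\cY{\mathcal Y}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\fm{\mathfrak m}\def\fp{\mathfrak p}\def\fn{\mathfrak n}
\def\fM{\mathfrak M}\def\fX{\mathfrak X}
\def\lt{\langle}\def\gt{\rangle}

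\title{On sheafy thickenings of spectra of Banach rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a non-Archimedean Banach ring with a topologically nilpotent unit and a countable dense subset. We prove that $A$ is the quotient of a \emph{sheafy} Banach ring with the same adic spectrum, by an ideal of elements of spectral radius zero. No Noetherian hypothesis, uniformity or base field is needed. The failure of the sheaf property can therefore be removed by an infinitesimal thickening, without leaving Huber's category. The result globalizes to generic fibers of non-Noetherian formal schemes. As a consequence, the diamond of any separable Banach $\Q_p$-algebra is the diamond of an adic space, and so is the limit of any tower of finite covers of a quasi-compact quasi-separated rigid space over $\mathbb C_p$. An example shows that the countability hypothesis is necessary.
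\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every commutative ring is the ring of functions on a scheme. The corresponding statement in analytic geometry is false. A Banach ring $A$ has an adic spectrum $\Spa(A,A^+)$, but Huber's structural pre-sheaf on it need not be a sheaf. The first example is due to Rost \cite[\S1]{Hub94}, and Buzzard--Verberkmoes \cite{BV} and Mihara \cite{Mih} found examples that are even uniform.

There have been two responses to this problem. One is to find conditions on $A$ that imply sheafiness. These include Noetherian conditions \cite{Hub94,Zav}, being perfectoid \cite{Sch12,KL} and being stably uniform \cite{BV,Mih,HK}. The other is to enlarge the category of spaces. This leads to pre-adic spaces \cite{SW,KL}, to diamonds \cite{Sch17}, and to the derived structural sheaves of Bambozzi--Kremnizer \cite{BK} and of Clausen--Scholze and Andreychev \cite{Analytic,And}. Neither approach tells us whether a non-sheafy ring has a geometry that no adic space has. We show that for separable rings it does not.

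\begin{thm}\label{thm:main}
Let $A$ be a complete Tate ring with a countable dense subset. There are a complete Tate ring $A'$, also with a countable dense subset, and a continuous surjection $\varphi\colon A'\to A$ such that
\begin{enumerate}
\item $\varphi^{-1}(A^\circ)=A'^\circ$;
\item $(A',A'^+)$ is sheafy for every ring of integral elements $A'^+$.
\end{enumerate}
In particular, for every $A^+$, the map $\varphi$ identifies $\Spa(A,A^+)$ homeomorphically with the adic space $\Spa(A',\varphi^{-1}(A^+))$.
\end{thm}

The kernel of $\varphi$ consists of elements of spectral radius zero. The two rings have the same rational subsets and the same maps to uniform rings, hence the same completed residue fields. When a prime $p$ is topologically nilpotent they have the same diamond and the same \'etale site. We also prove a global version (Theorem \ref{thm:global} and Corollary \ref{cor:formal}), and we show that Theorem \ref{thm:main} fails without separability (Proposition \ref{prop:sharp}).

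The closest results known to us are the following. In characteristic $p$, the uniform completion of the perfection of $A$ is a sheafy ring with the same spectrum \cite{KL}. That construction forgets the nilpotent elements of $A$, and it is not available over $\Q_p$. Over $\Q_p$, every separable Banach algebra has a descendable cover by a ring that is perfectoid modulo its elements of spectral radius zero \cite{ABLRS}. The thickenings there are of the same nature as ours, but the cover changes the underlying space.

Let us describe the method. Bambozzi and Kremnizer present a Banach ring as a completed union of affinoid algebras. They observe that Tate acyclicity survives in the uncompleted, bornological union, and that it is lost on completing \cite[\S4.2]{BK}. We look for a Banach norm under which it is not lost. Write $t$ for a topologically nilpotent unit, and approximate $A^\circ$ by finitely generated rings $R_n$. Following Huber's proof of sheafiness for Noetherian rings of definition \cite[Theorem 2.2]{Hub94}, we read \v Cech complexes on blow-ups of $\Spec R_n$. Serre vanishing gives ideals $F_n\subset R_n$ for which the first $n$ of these complexes are exact, with no loss of powers of $t$.

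We cannot simply take $\sum F_n$ as a unit ball, because we have no control on the intersections of the $F_n$. If instead $F_n$ is glued to $F_{n+1}$ only along a submodule $t^kF_n$, exactness is preserved but $t$-torsion appears. The main idea is to remove this torsion by attaching, at each stage, finitely many embedded points located on the spectrum of $A$. Their existence follows from a uniform version of Chevalley's lemma on symbolic powers. This produces a sheafy ring with dense image in $A$, and a further nilpotent extension makes the map surjective.

The plan is the following. Section \ref{sec:lattices} introduces thickenings and a criterion for sheafiness. Section \ref{sec:points} constructs the embedded points. Section \ref{sec:main} contains the proofs of the main results, and Section \ref{sec:examples} gives examples and applications to diamonds. The last section discusses what remains open.

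\section{Thickenings and acyclic lattices}\label{sec:lattices}

All rings are commutative. Tate rings are always complete, so they are the topological rings underlying non-Archimedean Banach rings with a topologically nilpotent unit (a \emph{pseudo-uniformizer}). \emph{Separable} means having a countable dense subset. A \emph{pair} is a Tate ring $A$ together with an open and integrally closed subring $A^+\subset A^\circ$.

We use the open mapping theorem and the following facts from \cite[\S3]{Hub93} and \cite[\S1]{Hub94}. The ring $A^+$ is the set of $a\in A$ with $|a|\le1$ on $\Spa(A,A^+)$, and this space is empty only if $A=0$. A rational subset $U=\{|f_i|\le|f_0|\}$, with $(f_0,\dots,f_r)=A$, is unchanged by a small perturbation of the $f_i$. The ring $\cO(U)$ depends only on $U$. It is the completion of $A[1/f_0]$ for the ring of definition $A_0[f_1/f_0,\dots,f_r/f_0]$, where $A_0$ is a ring of definition of $A$. If $A$ is given as a completion, the same formula may be applied to the uncompleted ring.

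\subsection{Thickenings}

\begin{defn}
A morphism of pairs $\varphi\colon(A',A'^+)\to(A,A^+)$ is a \emph{thickening} if $A'\to A$ is surjective and $A'^+=\varphi^{-1}(A^+)$.
\end{defn}

\begin{lemma}\label{lem:thick}
Let $\varphi$ be a thickening.
\begin{enumerate}
\item Every morphism from $(A',A'^+)$ to a uniform pair factors uniquely through $\varphi$.
\item Every lift of a pseudo-uniformizer is a pseudo-uniformizer.
\item $\Spa(\varphi)$ is a homeomorphism that identifies the rational subsets. For each rational subset $U$, the map $\cO_{A'}(U)\to\cO_A(U)$ is a thickening.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=\ker\varphi$ and let $\varpi\in A'$ be a pseudo-uniformizer. Then $I\subset\varpi^nA'^+$ for all $n$. Hence every point of $\Spa(A',A'^+)$ and every morphism to a uniform pair kills $I$. Since $A=A'/I$ topologically, we get (1) and the bijectivity of $\Spa(\varphi)$.

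The elements of $I$ are topologically nilpotent, so $I$ lies in the Jacobson radical. Therefore lifts of units are units, and lifts of generators of the unit ideal generate the unit ideal. This identifies the rational subsets. If $\varphi(a)$ is topologically nilpotent, some power of $a$ lies in $\varpi A'^+$, which gives (2). Finally, $\cO_{A'}(U)\to\cO_A(U)$ is surjective because $A'\lt T_1,\dots,T_r\gt\to A\lt T_1,\dots,T_r\gt$ is. On both sides $\cO^+(U)$ is defined by the inequalities $|a|\le1$ on $U$.
\end{proof}

\subsection{A criterion for sheafiness}\label{sec:criterion}

Let $B=\Z[t^{\pm1},x_1,x_2,\dots]$, and fix a subring $R\subset B$ that contains $t$ and all the $x_i$. By a \emph{tuple} we mean a finite sequence $f=(f_0,\dots,f_r)$ in $R$ one of whose entries is a non-negative power of $t$. The product $fg$ of two tuples consists of all the $f_ig_a$, with $f_0g_0$ in the first place. We write $g^{(a)}$ for the tuple $g$ with $g_a$ moved to the first place.

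Let $M$ be a $\Z[t]$-submodule of a $B$-module $N$. We denote by $M[f]\subset N[1/f_0]$ the module generated by the image of $M$ over $\Z[f_1/f_0,\dots,f_r/f_0]$. Two tuples $f,g$ give a finite \v Cech complex
\begin{equation}\label{eq:cech}
0\to M[f]\to\bigoplus_aM[fg^{(a)}]\to\bigoplus_{a<b}M[fg^{(a)}g^{(b)}]\to\cdots.
\end{equation}
There are countably many couples $(f,g)$, and we fix an enumeration of them.

\begin{defn}
The module $M$ is \emph{$j$-acyclic} if \eqref{eq:cech} is exact for the first $j$ couples $(f,g)$. Two submodules $M,M'\subset N$ are \emph{commensurable} if $t^cM\subset M'$ and $t^cM'\subset M$ for some $c$.
\end{defn}

Direct sums of $j$-acyclic modules are $j$-acyclic, and so are their multiples by powers of $t$.

\begin{prop}\label{prop:criterion}
Let $C$ be a $B$-algebra in which every element is the sum of an element of $B\cdot1$ and a nilpotent element. Let $L\subset C$ be a $\Z[t]$-subalgebra with $L[1/t]=C$, and let $\widehat L$ be its $t$-adic completion. Suppose that for every $j$ the module $L$ is commensurable with a $j$-acyclic submodule of $C$. Then $A'=\widehat L[1/t]$ is sheafy, for every choice of $A'^+$.
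\end{prop}

\begin{proof}
Put $X=\Spa(A',A'^+)$. A tuple $f$ defines a rational subset $X_f=\{|f_i|\le|f_0|\}$, and $X_{fg}=X_f\cap X_g$. Every rational subset has this form. Indeed, we can perturb its parameters into $C$, discard nilpotent summands, multiply by a power of $t$, and append a high power of $t$.

We have $\cO(X_f)=\widehat{L[f]}[1/t]=\widehat{M[f]}[1/t]$ for every $M$ commensurable with $L$. Given $(f,g)$, choose such an $M$ for which \eqref{eq:cech} is exact. The terms of this complex have no $t$-torsion, so it stays exact modulo each $t^n$, and hence after completion. Thus the augmented \v Cech complex of $\cO$ is exact for the cover $\{X_{fg^{(a)}}\}_a$ of $X_f$.

These covers refine all covers, by the argument of \cite[Lemma 2.6]{Hub94}, which we recall. Suppose that $X_f$ is the union of $X_{f^1},\dots,X_{f^s}$. Let $g$ consist of a high power $t^N$ and of the products $f^1_{i_1}\cdots f^s_{i_s}$ in which some $i_l$ is zero. At a point of $X_f$, the largest absolute value of these products is $\prod_l\max_i|f^l_i|$, and it exceeds $|t^N|$. So $X_{fg^{(a)}}$ is empty if $g_a=t^N$, and it lies in $X_{f^l}$ if $g_a$ is a product with $i_l=0$.

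It follows that $\cO$ is a sheaf on the basis of rational subsets. The open mapping theorem makes it a sheaf of topological rings.
\end{proof}

\section{Embedded points with prescribed reduction}\label{sec:points}

We need a form of Chevalley's lemma that is uniform in the prime ideal and in the number of variables. For a fixed local ring, uniformity in the prime ideal is a theorem of Huneke--Katz--Validashti \cite{HKV}. We deduce our version from two classical results.
\begin{itemize}
\item[-] \emph{Chevalley's lemma} \cite[(30.1)]{Nag}. In a complete Noetherian local ring, a decreasing sequence of ideals with zero intersection is eventually contained in any given power of the maximal ideal.
\item[-] \emph{The Zariski--Nagata theorem} \cite[(38.3)]{Nag}. If $\fp$ is a prime ideal of a regular local ring with maximal ideal $\fm$, then the symbolic power $\fp^{(n)}$ is contained in $\fm^n$.
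\end{itemize}

\begin{lemma}\label{lem:chevalley}
Let $(\Lambda,\fm)$ be a Noetherian local ring whose completion is a domain, and let $h\ge1$. There is an integer $N$ with the following property. If $\Pi=\Lambda[Y]$ is a polynomial ring in any set of variables and $\fp$ is a prime ideal contained in $\fM=\fm\Pi+(Y)$, then $\fp^{(N)}\subset\fM^h$.
\end{lemma}

\begin{proof}
A relation $sf\in\fp^N$ with $s\notin\fp$ involves finitely many variables. So we may assume that $Y$ is finite, provided that $N$ does not depend on $Y$. By going-down for the flat map $\Lambda[Y]\to\widehat\Lambda[Y]$, we may also assume that $\Lambda$ is a complete domain. By Cohen's theorem it is then finite, of some degree $d$, over a regular local subring $(\Lambda_0,\fm_0)$. Put $\Pi_0=\Lambda_0[Y]$, $\fp_0=\fp\cap\Pi_0$ and $\fM_0=\fM\cap\Pi_0$. Let $\Omega$ be a normal closure of $\Frac\Lambda$ over $\Frac\Lambda_0$.

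Let $0\ne f\in\fp^{(N)}$, and let $g\in\Pi_0$ be its norm. Then $g\in f\Pi\subset\fp^{(N)}$. Let $v$ be the order valuation of the regular local ring $(\Pi_0)_{\fp_0}$. It has an extension $w$ to $\Frac\Pi$ with center $\fp$, because the primes over $\fp_0$ in the integral closure of $\Pi_0$ in $\Omega(Y)$ are all conjugate. The ramification index of $w$ is at most $d$, so $w\ge1/d$ on $\fp$. Hence $v(g)\ge N/d$, and the Zariski--Nagata theorem gives $g\in\fM_0^{\lceil N/d\rceil}$.

Extend the order valuation of $\Lambda_0$ to a valuation $u$ of $\Omega$, and then to $\Omega[Y]$ by
\[u\Bigl(\sum c_\alpha Y^\alpha\Bigr)=\min_\alpha\,(u(c_\alpha)+|\alpha|).\]
We have $u(g)\ge N/d$. Now $g$ is a product of $d$ conjugates $\sigma(f)$, possibly repeated, where $\sigma$ runs over the $\Lambda_0$-embeddings $\Lambda\to\Omega$. So $u(\sigma f)\ge N/d^2$ for some $\sigma$. By Chevalley's lemma there is an $r$ such that, for each of these finitely many embeddings, $u(\sigma\lambda)\ge r$ implies $\lambda\in\fm^h$. If $N\ge d^2(r+h)$, all coefficients of $f$ in degree less than $h$ lie in $\fm^h$, and therefore $f\in\fM^h$.
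\end{proof}

The next proposition makes a given torsion ring $Q$ visible on a torsion-free nilpotent thickening of a ring $V$.

\begin{prop}\label{prop:point}
Let $(\Lambda,\fm)$ be a normal local domain, essentially of finite type over $\Z$, and let $t\in\fm$. Let $V$ be a countable $\Lambda$-algebra that is a domain in which $t$ is neither zero nor a unit. Let $\Lambda\to Q$ be a local homomorphism to a countable Artinian local ring. Then there are a countable $\Lambda$-algebra $D$ without $t$-torsion and a $\Lambda$-algebra map $D\to V\times Q$ such that
\begin{enumerate}
\item its image contains $t(V\times Q)$;
\item the kernel of $D\to V$ is nilpotent.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $\Lambda$ is excellent and normal, so its completion is a domain. Let $\Pi=\Lambda[Y]$ have one variable $Y_w$ for each $w\in t(V\times Q)$, and map $\Pi\to V\times Q$ by $Y_w\mapsto w$. Let $\fp$ be the kernel of $\Pi\to V$. The constant term of an element of $\fp$ maps into $tV$, so it is not a unit. Hence $\fp\subset\fM$.

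The ideal $\fM$ maps into the maximal ideal of $Q$, so some $\fM^h$ maps to zero in $Q$. Take $D=\Pi/\fp^{(N)}$, with $N$ as in Lemma \ref{lem:chevalley}. It has no $t$-torsion because $t\notin\fp$.
\end{proof}

\begin{lemma}\label{lem:bounded}
In Proposition \ref{prop:point}, let $a_1,\dots,a_s\in D[1/t]$ be elements whose images in $V[1/t]$ lie in $V$. Then $D[a_1,\dots,a_s]\subset t^{-c}D$ for some $c$.
\end{lemma}

\begin{proof}
Call a set bounded if it lies in some $t^{-c}D$. It is enough to show that the powers of one such element $a$ are bounded. Let $\fn$ be the nilpotent kernel of $D[1/t]\to V[1/t]$. Choose $s_m\in t^{-1}D$ congruent to $a^m$ modulo $\fn$, with $s_0=1$. The elements $e_m=as_m-s_{m+1}$ form a bounded subset of $\fn$, and
\[a^m=s_m+\sum_{l<m}a^{m-1-l}e_l.\]
By descending induction on $i$, this identity shows that $\bigcup_ma^mS$ is bounded for every bounded set $S\subset\fn^i$. Take $i=0$ and $S=\{1\}$.
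\end{proof}

\section{Sheafy thickenings of Banach rings and of formal schemes}\label{sec:main}

Let $A\neq0$ be a separable Tate ring, $\varpi$ a pseudo-uniformizer and $A_0\ni\varpi$ a ring of definition. Choose a homomorphism $\psi\colon B\to A$ that sends $t$ to $\varpi$ and the $x_i$ to a dense subset of $A^\circ$. We use the notation of \S\ref{sec:criterion} with
\[R=\psi^{-1}(A^\circ).\]
This ring is integrally closed in $B$. Let $b_1,b_2,\dots$ be an enumeration of $\psi^{-1}(A_0)$. Let $\Phi_j$ be the finite set that consists of the tuple $(1)$ and, for each of the first $j$ couples $(f,g)$, of the tuples $g^{(a)}$ and all tuples that occur in \eqref{eq:cech}.

\subsection{A tower of blow-ups}

\begin{prop}\label{prop:tower}
There are finitely generated normal subrings $\Z[t]=R_0\subset R_1\subset\cdots$ with union $R$, and a tower of dominant morphisms $\cdots\to P_1\to P_0=\Spec R_0$ over them, with the following properties for $n\ge1$.
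\begin{enumerate}
\item $R_n$ contains $b_n$ and the entries of the tuples in $\Phi_n$. Moreover, $R_n[1/t]=\Z[t^{\pm1},x_1,\dots,x_{d_n}]$ for some $d_n$.
\item $P_n$ is the normalized blow-up of $\Spec R_n$ along the product of the ideals generated by the tuples in $\Phi_n$.
\item If $t$ vanishes at $z\in P_n$, and $\Lambda$ is the local ring of $P_{n-1}$ at the image of $z$, then $t$ is not a unit in $\Lambda[R]\subset\Frac B$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $P_{n-1}$ has been constructed. The set $W$ of points $w\in P_{n-1}$ with $1/t\in\cO_w[R]$ is open, hence quasi-compact. So there is a finite set $\Sigma\subset R$ with $1/t\in\cO_w[\Sigma]$ for all $w\in W$.

Adjoin to $R_{n-1}$ the set $\Sigma$, the elements required in (1), the $n$-th element of a fixed enumeration of $R$, and all variables up to the last one that occurs. Let $R_n$ be the normalization of this ring. It is finitely generated and contained in $R$. Define $P_n$ by (2). It maps to $P_{n-1}$ by the universal properties of blow-up and normalization. If $z\in P_n$ maps to $w\in W$, then $\cO_z\supset\cO_w[\Sigma]$ contains $1/t$. This proves (3).
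\end{proof}

The map $P_j\to\Spec R_j$ is an isomorphism after inverting $t$. For $f\in\Phi_j$, let $U_f\subset P_j$ be the open set on which $f_0$ generates the invertible ideal $(f_0,\dots,f_r)\cO_{P_j}$. It is the preimage of the first standard chart under the morphism $P_j\to\mathbb P^r$ defined by $f$.

\begin{defn}
A quasi-coherent sheaf $\cM$ on $P_j$ is \emph{good} if, for every $f\in\Phi_j$, we have $H^i(U_f,\cM)=0$ for $i>0$, and $\cM(U_f)$ is generated by $\cM(P_j)$ over $\Z[f_1/f_0,\dots,f_r/f_0]$.
\end{defn}

\begin{lemma}\label{lem:good}\leavevmode
\begin{enumerate}
\item Direct sums and extensions of good sheaves are good. So is the quotient of a good sheaf by a good subsheaf.
\item The direct image on $P_j$ of a quasi-coherent sheaf on an affine scheme is good.
\item Let $\cM$ be good and without $t$-torsion. If $M=\cM(P_j)$ is embedded $R_j$-linearly in a $B$-module, then $M$ is $j$-acyclic.
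\item For $n\ge1$ there is an invertible ideal $\cF_n\subset t\cO_{P_n}$ whose direct image on each $P_j$, $j\le n$, is good, and such that the ideal $F_n=\cF_n(P_n)$ of $R_n$ contains a power of $t$ and satisfies $\psi(F_n)\subset A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cohomology commutes with direct sums on a Noetherian scheme. The rest follows from the long exact sequences on $U_f$ and on $U_{(1)}=P_j$.

(2) A morphism from an affine scheme $S$ to $P_j$ is affine. The functions $f_i/f_0$ embed the preimage of $U_f$ as a closed subscheme of $S\times\mathbb A^r$.

(3) The module $\cM(U_f)$ embeds in $\cM(U_f)[1/t]=M[1/(tf_0)]$, so it equals $M[f]$. Since $U_{fg^{(a)}}=U_f\cap U_{g^{(a)}}$, the complex \eqref{eq:cech} is the augmented \v Cech complex of a cover of $U_f$. The sheaf $\cM$ has no higher cohomology on any of the open sets involved, so the complex is exact.

(4) Let $\cJ\subset\cO_{P_n}$ be the ideal generated by the center of the blow-up. It is invertible and ample, and it contains a power of $t$. The morphism $P_n\to P_j$ is the composite of a proper morphism to $P_j\otimes_{R_j}R_n$ and an affine morphism. By Serre vanishing, $\cJ^m$ has no higher direct images on $P_j$ for $m\gg0$.

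For $f\in\Phi_n$, let $\beta\colon P_n\to\mathbb P^r_{R_n}$ be the associated morphism. For $m\gg0$, Serre vanishing also gives $R^i\beta_*\cJ^m=0$ for $i>0$ and $H^i(P_n,\cJ^m\otimes\beta^*\cO(-i))=0$ for $1\le i\le r$. Then $\beta_*\cJ^m$ is $0$-regular in the sense of Castelnuovo--Mumford, hence globally generated. Thus, for $m\gg0$, the direct images of $\cJ^m$ on all $P_j$ with $j\le n$ are good.

Finally, $\cO(P_n)=R_n$ by normality, and $\psi(R_n)$ is bounded because it is generated by finitely many power-bounded elements. Take $\cF_n=t^c\cJ^m$ with $c\gg0$.
\end{proof}

\subsection{Construction of the lattices}

For $n\ge1$ choose $k_n$ with $t^{k_n}\in F_{n+1}$, and put $\cG_n=t^{k_n}\cF_n$. This ideal is isomorphic to $\cF_n$, and its local sections pull back to sections of $\cF_{n+1}$.

Let $S_n\subset P_n$ be the finite set of associated points of $\cO_{P_n}/\cG_n$. For $z\in S_n$ put $Q_z=\cO_z/(\cG_{n,z}+\fm_z^h)$. Here $h$ is so large that, in $\cO_z/\cG_{n,z}$, the $h$-th power of the maximal ideal meets the largest submodule of finite length in zero. Then
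\begin{equation}\label{eq:detect}
\cG_n\ \text{is the kernel of}\ \ \cO_{P_n}\longrightarrow\prod_{z\in S_n}(\Spec Q_z\to P_n)_*\cO,
\end{equation}
because the quotient of this kernel by $\cG_n$ has no associated points.

Let $z\in S_n$, and let $\Lambda_z$ be the local ring of $P_{n-1}$ at the image of $z$. By Proposition \ref{prop:tower}(3) there is a valuation ring $V_z$ of $\Frac B$ that contains $\Lambda_z[R]$ and in which $t$ is not a unit. Since $R\subset V_z$, the valuative criterion gives compatible morphisms $\Spec V_z\to P_m$ for all $m$. Proposition \ref{prop:point} provides a map of $\Lambda_z$-algebras
\[D_z\to V_z\times Q_z.\]
In particular $\Spec D_z$ is a scheme over $P_{n-1}$. We do not require it to map to $P_n$.

The map $D_z[1/t]\to V_z[1/t]$ is surjective. By lifting the remaining variables $x_i$, we extend the $R_{n-1}[1/t]$-algebra structure of $D_z[1/t]$ to a $B$-algebra structure for which this map is $B$-linear. Let $z$ range over the disjoint union of the $S_n$, and define
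\[
C=\Bigl\{(b,(d_z))\in B\times\prod_zD_z[1/t]\ \Bigm|\
\begin{array}{l}d_z\mapsto b\text{ in }V_z[1/t]\text{ for all }z,\\ d_z=b\cdot1\text{ for all but finitely many }z\end{array}\Bigr\}.
\]
This is a countable $B$-algebra, and the kernel of the projection $C\to B$ consists of nilpotent elements. We write $\varphi\colon C\to A$ for the composite of this projection with $\psi$.

\begin{prop}\label{prop:lattices}
There are a $\Z[t]$-subalgebra $L\subset C$, with $L[1/t]=C$ and $\varphi(L)\subset A_0$, and for each $j\ge0$ a $j$-acyclic submodule $M_j\subset C$ that is commensurable with $L$ and stable under $L$ and $R_j$.
\end{prop}

\begin{proof}
Fix $j$. We obtain $M_j$ as the global sections of a good sheaf on $P_j$.

\emph{Step 1: placing the embedded points over $P_j$.} For $z\in S_n$ with $n>j$, put $D_z^j=D_z$ and $Q_z^j=Q_z$. For the finitely many $z\in S_n$ with $n\le j$, put $Q^j_z=0$ and define $D_z^j$ as follows. Choose an affine open set $W\subset P_j$ containing the image of $\Spec V_z$. The morphism $\Spec D_z[1/t]\to\Spec R_j[1/t]\subset P_j$ factors through $W$, because its source has the same points as $\Spec V_z[1/t]$. Let $D_z^j\subset D_z[1/t]$ be the subring generated by $D_z$ and the image of $\cO(W)$. It maps to $V_z$, and by Lemma \ref{lem:bounded} it is commensurable with $D_z$.

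In both cases the spectra of $D_z^j$, $V_z$ and $Q_z^j$ map compatibly to $P_j$. Let $\cD_z$, $\cV_z$ and $\cQ_z$ be the direct images of their structure sheaves. The sheaf $\cD_z$ has no $t$-torsion. The map $\cD_z\to\cV_z\oplus\cQ_z$ has cokernel killed by $t$, and its kernel $\cN_z$ is good by Lemma \ref{lem:good}(2).

\emph{Step 2: a good sheaf without torsion.} For $n>j$ we use the same letter for a sheaf on $P_n$ and for its direct image on $P_j$. For a non-empty open set $U\subset P_j$, let $\cY(U)$ be the set of eventually constant sequences $y=(y_n)_{n\ge0}$ in $\Frac B$ such that
\[y_n=0\quad(n\le j),\qquad y_n-y_{n-1}\in\cF_n(U)\quad(n>j).\]
Write $y_\infty$ for the eventual value. Taking differences gives $\cY\cong\bigoplus_{n>j}\cF_n$, so $\cY$ is good. Note that $y_n\in t\cO_{P_n}(U)$ for $n>j$.

Let $\cE(U)$ be the set of $(y,d)\in\cY(U)\times\prod_z\cD_z(U)$ such that
\begin{itemize}
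\item[-] for all $n$ and all $z\in S_n$, the image of $d_z$ in $\cV_z(U)\oplus\cQ_z(U)$ is $(y_\infty,y_n)$;
\item[-] for all but finitely many $z$, the section $d_z$ is the pull-back of $y_\infty$.
\end{itemize}
The second condition makes sense. If $y$ is constant from the index $N\ge j$ on, then $y_\infty$ is a function on an open subset of $P_N$, and $\Spec D_z$ maps to $P_N$ for all $z\in S_n$ with $n>N$. For these $z$, the pull-back of $y_\infty$ satisfies the first condition. Since $P_j$ is Noetherian, $\cE$ is a sheaf of $\cO_{P_j}$-modules.

For each of the finitely many other $z$, the element $(y_\infty,y_n)$ is divisible by $t$, so it lifts to $\cD_z(U)$ when $U$ is affine. We therefore have an exact sequence
\[0\to\bigoplus_z\cN_z\to\cE\to\cY\to0,\]
which shows that $\cE$ is quasi-coherent and good.

Let $\cK\subset\cE$ be defined by $y_\infty=0$ and $d=0$. By \eqref{eq:detect}, a section of $\cK$ has $y_n\in\cG_n(U)$ for all $n>j$. Conversely, every finitely supported family $y_n\in\cG_n(U)$ defines a section of $\cK$, since $\cG_n(U)\subset\cF_n(U)\cap\cF_{n+1}(U)$. Hence $\cK\cong\bigoplus_{n>j}\cG_n$ is good, and so is $\cE/\cK$. This quotient has no $t$-torsion, because $\Frac B$ and the $\cD_z$ have none.

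As $H^1(P_j,\cK)=0$, the map $(y,d)\mapsto(y_\infty,d)$ identifies the global sections of $\cE/\cK$ with an $R_j$-submodule $M_j\subset C$. It is $j$-acyclic by Lemma \ref{lem:good}(3).

\emph{Step 3: comparison of the $M_j$.} Explicitly, $(b,d)\in C$ lies in $M_j$ if and only if $d_z\in D_z^j$ for all $z$ and there is a sequence $y_n\in R_n$ such that
\begin{itemize}
\item[-] $y_n=0$ for $n\le j$, $y_n-y_{n-1}\in F_n$ for $n>j$, and $y_n=b$ for $n\gg0$;
\item[-] $d_z$ and $y_n$ have the same image in $Q_z$ for $z\in S_n$, $n>j$.
\end{itemize}
Since $F_n$ is an ideal of $R_n$, multiplying sequences termwise gives $M_0M_j\subset M_j$.

Choose $c$ such that $t^c\in F_{j+1}$, and such that for $z\in S_1\sqcup\dots\sqcup S_j$ the module $t^cD_z^j$ lies in $D_z$ and maps to zero in $Q_z$. Then $t^cM_j\subset M_0$. We also get $t^cM_0\subset M_j$, by multiplying a sequence $y$ by $t^c$ and replacing its terms of index at most $j$ by zero. So all the $M_j$ are commensurable.

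Given $(b,d)\in C$, choose $j$ such that $b\in R_j[1/t]$ and $d_z=b\cdot1$ for all $z\in S_n$ with $n>j$. For $c\gg0$, the sequence that equals $t^cb$ in all indices $n>j$ shows that $t^c(b,d)\in M_j$. Hence $M_0[1/t]=C$. In particular $M_0$ contains a power of $t$, and so it is commensurable with the ring $L=\Z[t]+M_0$. Finally, $\varphi(M_0)\subset\sum\psi(F_n)\subset A_0$.
\end{proof}

\subsection{Proof of the main theorem}

By Propositions \ref{prop:criterion} and \ref{prop:lattices}, the ring $\widehat L[1/t]$ is sheafy and has dense image in $A$. To make the map surjective we add bounded lifts of all the elements $\varpi^2\psi(b_n)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Starting from $C_0=C$ and $L_0=L$, we construct integers $l_n\ge2$, algebras
\[C_n=C_{n-1}[u_n]/(u_n-tb_n)^{2l_n},\]
and subrings $L_n\subset C_n$ with $L_{n-1}\subset L_n\subset L[u_1,\dots,u_n]$ and $tu_n\in L_n$. The $C$-module $C_n$ is free on the monomials $u^\alpha$ with $\alpha_i<2l_i$, and we require that
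\begin{equation}\label{eq:shape}
L_n=\bigoplus_\alpha N_\alpha u^\alpha,\qquad\text{with each $N_\alpha$ of the form $t^eL$ or $t^eM_i$}.
\end{equation}

Suppose that $L_{n-1}$ is given. The module $H=\bigoplus_\alpha M_nu^\alpha\subset C_{n-1}$ is commensurable with $L_{n-1}$. It is stable under $L$ and $R_n$. It is also stable under $u_1,\dots,u_{n-1}$, which satisfy monic equations over $R_n$. So for $e\gg0$ the module $F=t^eH$ is an ideal of $L_{n-1}$ with $b_nF\subset F$. Choose $l=l_n\ge2$ with $t^l\in F$, write $u=u_n$, and put
\[L_n=\bigoplus_{0\le i<l}t^iL_{n-1}u^i\ \oplus\bigoplus_{l\le i<2l}Fu^i.\]
We only have to check that this is a ring. The product of two summands of total degree $m$ lies in $t^mL_{n-1}u^m$ if $m<l$, and in $Fu^m$ if $m\ge l$. For $m\ge2l$, division by the homogeneous polynomial $(u-tb_n)^{2l}$ gives
\[u^m=\sum_{i<2l}c_{m,i}(tb_n)^{m-i}u^i,\qquad c_{m,i}\in\Z.\]
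Thus $Fu^m\subset\bigoplus_{i<2l}t^{m-i}Fu^i$. This lies in $L_n$, because $m-i>i$ when $i<l$.

Let $C_\infty=\bigcup C_n$ and $L_\infty=\bigcup L_n$. Then $L_\infty[1/t]=C_\infty$, and every element of $C_\infty$ differs from an element of $B$ by a nilpotent one. The coefficients $N_\alpha$ do not change once they are defined, so $L_\infty$ also has the form \eqref{eq:shape}.

Fix $j$. Replace each coefficient $t^eL$, and each coefficient $t^eM_i$ with $i<j$, by $t^eM_j$. The result is a direct sum of $j$-acyclic modules, hence $j$-acyclic. It is commensurable with $L_\infty$, since only the finitely many modules $L,M_0,\dots,M_{j-1}$ have to be compared with $M_j$. By Proposition \ref{prop:criterion}, the separable Tate ring
\[A'=\widehat{L_\infty}[1/t]\]
is sheafy for every $A'^+$.

Extend $\varphi$ to $C_\infty$ by $u_n\mapsto\varpi\psi(b_n)$. Then $\varphi(L_\infty)\subset A_0$, so $\varphi$ extends continuously to $A'$. The elements $\psi(b_n)$ are dense in $A_0$. Hence every $a\in A_0$ can be written as $\sum_{i\ge0}\varpi^i\psi(b_{n_i})$, and then
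\[\varpi^2a=\varphi\Bigl(\sum_{i\ge0}t^i\cdot tu_{n_i}\Bigr).\]
This proves surjectivity.

It remains to show that $\varphi^{-1}(A^\circ)=A'^\circ$. The inclusion $\supset$ is clear. Let $a\in A'$ with $\varphi(a)\in A^\circ$, and write $a=b+\nu+a'$ with $b\in B$, $\nu$ nilpotent and $a'\in\widehat{L_\infty}$. Then $\psi(b)\in A^\circ$, so $b\in R_j$ for some $j$. The module $M_j$ is bounded, is stable under $b$ and contains a power of $t$. Therefore $b$ is power-bounded, and so is $a$. The last assertion of the theorem is Lemma \ref{lem:thick}(3).
\end{proof}

\subsection{Gluing thickenings}

The ring $A'$ depends on many choices, so thickenings of different charts need not agree on overlaps. We correct this one chart at a time. The first lemma below is known (cf.\ \cite[\S1.7]{Ked}). The second is a Milnor square argument for which we claim no originality; we recall such squares being used by Birkbeck and Torzewski to produce sheafy rings.

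\begin{lemma}\label{lem:strict}
Let $(A,A^+)$ be a pair and $g\in A$. If $g\in A^\circ$, or if the pair is sheafy, then $T-g$ and $1-gT$ act on $A\lt T\gt$ injectively and with closed image.
\end{lemma}

\begin{proof}
If $g\in A^\circ$, choose a ring of definition $A_0$ containing $g$ and a pseudo-uniformizer $\varpi$. Both polynomials are non-zero-divisors in $(A_0/\varpi)[T]$, which proves the claim. If $g$ is a unit with $g^{-1}\in A^\circ$, we reduce to this case by dividing by $-g$. If the pair is sheafy, $A$ is a closed subring of $A\lt g\gt\times A\lt g^{-1}\gt$, and the claim follows from these two cases.
\end{proof}

\begin{lemma}\label{lem:milnor}
Let $W\subset X=\Spa(A,A^+)$ be a rational subset and $E\to\cO_A(W)$ a thickening. Then $A'=A\times_{\cO_A(W)}E\to A$ is a thickening, with $A'^+$ the preimage of $A^+$. For a rational subset $U\subset X$, the sequence
\[0\to\cO_{A'}(U)\to\cO_A(U)\times\cO_E(U\cap W)\to\cO_A(U\cap W)\to0\]
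is exact in each of the following cases:
\begin{enumerate}
\item $U=\{|g|=1\}$ for some $g\in A^+$;
\item $A$ and $E$ are sheafy.
\end{enumerate}
In the second case $A'$ is sheafy.
\end{lemma}

\begin{proof}
The ring $A'$ is closed in $A\times E$, and it contains a pseudo-uniformizer by Lemma \ref{lem:thick}(2). So it is a Tate ring. It surjects onto $A$, and the preimage of $A^+$ lies in $A^+\times E^+$. This proves the first assertion.

The sequence is exact for $U=X$, and it stays exact after applying $(-)\lt T\gt$. Let $g\in A'$, and let $q$ be $T-g$ or $1-gT$. Suppose that $q$ acts injectively with closed image on $A\lt T\gt$, $E\lt T\gt$ and $\cO_A(W)\lt T\gt$. Then it does so on $A'\lt T\gt$, and the snake lemma gives exactness for $U=\{|g|\le1\}$, respectively $U=\{|g|\ge1\}$.

By Lemma \ref{lem:strict}, this proves case (1) after lifting $g$ to $A'^+$. In case (2) the step applies to every $g$ and can be iterated. Every rational subset is reached in finitely many such steps: first impose $|f_0/\varpi^N|\ge1$ for $N\gg0$, and then $|f_i/f_0|\le1$ for each $i$. Thus on rational subsets $\cO_{A'}$ is the kernel of a map of sheaves.
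\end{proof}

\begin{defn}
A \emph{principal atlas} on a topological space $X$ consists of a finite open cover $X_1,\dots,X_r$ and, for the non-empty subsets $I\subset\{1,\dots,r\}$, a commutative diagram of pairs $A_I$ with compatible homeomorphisms $X_I:=\bigcap_{i\in I}X_i\cong\Spa A_I$. We require that for $I\subset J$ the map $A_I\to A_J$ be the rational localization at a subset $\{|g|=1\}$, with $g\in A_I^+$.
\end{defn}

A principal atlas glues to a pre-adic space (an adic space in the generalized sense of \cite{SW}). It glues to an adic space in Huber's sense if the pairs are sheafy.

\begin{thm}\label{thm:global}
Let $(A_I)$ be a principal atlas of separable pairs. There is a principal atlas $(A_I')$ of separable sheafy pairs, for the same cover of $X$, together with compatible thickenings $A'_I\to A_I$.
\end{thm}

\begin{proof}
Suppose that $A_{\{i\}}$ is sheafy for $i<k$. By Theorem \ref{thm:main}, choose a separable sheafy thickening $E\to A_{\{k\}}$, and put
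\[A_I'=A_I\times_{A_{I\cup\{k\}}}\cO_E(X_{I\cup\{k\}}).\]
By Lemmas \ref{lem:thick} and \ref{lem:milnor}, these are separable thickenings of the $A_I$. By case (1) of Lemma \ref{lem:milnor} they form a principal atlas. We have $A'_{\{k\}}=E$, and $A'_{\{i\}}$ is sheafy for $i<k$ by case (2). Thickenings are stable under composition, so after $r$ steps we obtain the required atlas.
\end{proof}

\begin{cor}\label{cor:formal}
Let $\fX$ be a quasi-compact quasi-separated $t$-adic formal scheme over $\Z[\![t]\!]$ without $t$-torsion. Suppose that its reduction modulo $t$ is covered by spectra of countable rings. Then the generic fiber $\fX_\eta$ has a principal atlas of separable pairs. Consequently there is a morphism from $\fX_\eta$ to an adic space that is a homeomorphism and is locally given by thickenings.
\end{cor}

\begin{proof}
Choose a finite affine open cover $U_i$ of $\fX$, and open ideals of finite type $\cJ_i$ that cut out the complements. Let $\fX'$ be the admissible blow-up along $\cJ=\prod\cJ_i$. It has the same generic fiber. Let $Y$ be its reduction modulo $t$, and let $Y_i\subset Y$ be the preimage of $U_i$.

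The line bundle $(\cJ_i\cO_{\fX'})^{-1}$ has a section $s_i$ with non-vanishing locus $Y_i$, and $\cJ\cO_{\fX'}$ restricts to an ample line bundle on $Y_i$. So $Y_i$ has a basis of affine open sets that are non-vanishing loci of sections of powers of this bundle. After multiplication by a high power of $s_i$, such a section extends to $Y$ with the same non-vanishing locus. Choose a finite cover of $Y$ by affine open sets of this kind, so small that all the bundles $\cJ_i\cO_{\fX'}$ are trivial on each of them. Any two of these sets intersect in a principal open subset of both. The generic fibers of their intersections form a principal atlas, and Theorem \ref{thm:global} applies.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We begin with the ring whose derived structural sheaf is computed in \cite[\S5]{BK}. For this ring a thickening can be written down by hand.

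\begin{exa}
Let $K$ be a non-trivially valued non-Archimedean field, and let $\rho\in|K^\times|$ with $\rho<1$. Rost's ring is the trivial square-zero extension $A=A_1\oplus N$. Here $A_1$ is the affinoid algebra of the annulus $\rho\le|T|\le\rho^{-1}$, and $N$ is the completion of $K[T^{\pm1}]Z$ for the weights $|T^nZ|=\rho^{|n|}$.

Choose a surjection $c_0(A_1)\to N$ from the Banach module of null sequences in $A_1$. Then the trivial square-zero extension $A'=A_1\oplus c_0(A_1)$ is a thickening of $A$. It is sheafy, because $\cO_{A'}(U)=\cO_{A_1}(U)\oplus c_0(\cO_{A_1}(U))$ and $c_0$ preserves exact sequences of Banach spaces.
\end{exa}

In this example the failure of the sheaf property comes from the nilradical. No such shortcut is available for the uniform non-sheafy rings of \cite{BV,Mih}. Over a separable ground field these are covered by the next corollary.

\begin{cor}
Every separable uniform Tate ring is the uniform completion of a sheafy Tate ring.
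\end{cor}

\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:thick}(1).
\end{proof}

We now turn to diamonds, for which we refer to \cite{Sch17}.

\begin{cor}\label{cor:diamond}
Let $(A,A^+)$ be a separable pair over $\Q_p$. Then $\Spd(A,A^+)$ is the diamond of an affinoid adic space $X'$ over $\Q_p$. In particular, its \'etale site is that of $X'$.
\end{cor}

\begin{proof}
Let $A'$ be a sheafy thickening. By Lemma \ref{lem:thick}(2), the prime $p$ is a pseudo-uniformizer of $A'$, so $A'$ is a Banach $\Q_p$-algebra. The diamond of a pair is defined by its morphisms to perfectoid pairs, and these are uniform. So Lemma \ref{lem:thick}(1) applies. The last assertion is \cite[Lemma 15.6]{Sch17}.
\end{proof}

Infinite towers of rigid spaces are usually represented by adic spaces only after one has proved that the limit is perfectoid, or satisfies some other criterion for sheafiness. At the level of diamonds no such condition is needed.

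\begin{cor}\label{cor:tower}
Let $K$ be a complete extension of $\Q_p$ with a countable dense subset, for instance $\mathbb C_p$. Let $\cdots\to X_1\to X_0$ be a tower of quasi-compact quasi-separated rigid spaces over $K$. Suppose that all transition maps are finite, or that all $X_n$ are affinoid. Then $\varprojlim X_n^\diamond$ is the diamond of an adic space over $\Q_p$.
\end{cor}

\begin{proof}
If the transition maps are finite, apply Corollary \ref{cor:formal} to a formal model of $X_0$, with $t\mapsto p$, and pull back the resulting principal atlas to an atlas $(A_{I,n})$ of $X_n$. If all $X_n$ are affinoid, use a single chart.

Let $A_I^+$ be the $p$-adic completion of $\varinjlim_nA_{I,n}^+$, and put $A_I=A_I^+[1/p]$. These pairs are separable. For $I\subset J$ we have $A_{J,n}^+/p=(A_{I,n}^+/p)[1/g]$, with $g$ independent of $n$. So the $A_I$ form a principal atlas on $\varprojlim|X_n|$. A morphism from $A_I$ to a perfectoid pair is the same as a compatible family of morphisms from the $A_{I,n}$. Hence $\Spd A_I=\varprojlim\Spd A_{I,n}$. Now apply Theorem \ref{thm:global}, and argue on each chart as in Corollary \ref{cor:diamond}.
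\end{proof}

Finally, we show that Theorem \ref{thm:main} needs its countability hypothesis. The obstruction is an automatic boundedness property of idempotents, in the spirit of Bade and Curtis \cite{BC}.

\begin{prop}\label{prop:sharp}
Over every non-trivially valued non-Archimedean field $K$ there is a Banach algebra $A$ such that no pair $(A,A^+)$ has a sheafy thickening.
\end{prop}

\begin{proof}
Let $\Gamma$ be the set of vertices of the infinite rooted binary tree, and write $h(v)$ for the height of a vertex $v$. Let $A$ be the algebra of bounded families in $\prod_{v\in\Gamma}K[x]/(x^{h(v)+1})$, where each factor has the Gauss norm.

Suppose that $\varphi\colon A'\to A$ is a sheafy thickening. A subset $S\subset\Gamma$ defines an idempotent of $A$, hence an open and closed subset of the spectrum. Since $A'$ is sheafy, this subset defines an idempotent $e_S\in A'$ that lifts the given one, and $e_Se_{S'}=e_{S\cap S'}$.

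For an infinite branch $\beta$, let $S_\beta^0$ and $S_\beta^1$ be the sets of vertices at which $\beta$ turns left and right. There are uncountably many branches, and $A'$ is a countable union of bounded sets. So there is an infinite set of branches for which all the idempotents $e_{S_\beta^0}$ and $e_{S_\beta^1}$ lie in one bounded set. If $\beta$ and $\gamma$ separate at $v$, with $\beta$ turning left, then $S^0_\beta\cap S^1_\gamma=\{v\}$. Therefore the idempotents $e_v=e_{\{v\}}$ are bounded as $v$ runs over some set $\Gamma_0$ of vertices of unbounded height.

Let $\varpi\in K$ be a pseudo-uniformizer, and let $\xi\in A'$ lift $x/\varpi$. Consider the elements $e_v\xi^{h(v)}$ for $v\in\Gamma_0$. They are bounded in $A'\lt\xi\gt$. They vanish in $A'\lt\xi^{-1}\gt$, because $|\xi|=0$ on the support of $e_v$. Since $A'$ is a closed subring of the product of these two rings, they are bounded in $A'$. But their images in $A$ have norm $|\varpi|^{-h(v)}$, which contradicts the continuity of $\varphi$.
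\end{proof}

\section{Conclusions}

Every separable Tate ring, with all its nilpotent elements, is the ring of functions on a closed subspace of an affinoid adic space, and this subspace contains all the points. For such rings sheafiness therefore places no restriction on the spectrum, the uniform completion or the diamond. We end with the limits of what has been proved.
\begin{itemize}
\item[-] The thickening depends on choices, and we do not know whether a functorial one exists. The derived structural sheaves of \cite{BK,Analytic,And} are canonical and need no countability hypothesis, so the two approaches complement each other.
\item[-] The construction is absolute. A thickening of a $\Q_p$-algebra is again a $\Q_p$-algebra, but we have not shown that a $\mathbb C_p$-algebra can be thickened within $\mathbb C_p$-algebras. For the same reason, Corollary \ref{cor:tower} is a statement about diamonds and does not provide morphisms of adic spaces to the $X_n$. A relative version of Theorem \ref{thm:main} would be needed for both.
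\item[-] We have used a topologically nilpotent unit and the ultrametric inequality throughout. We have not treated non-analytic Huber rings or Archimedean Banach rings.
\end{itemize}

\end{document}
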